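# Open quantum spin chains with non-reciprocity: the late-time decay beyond the time-dependent generalized Gibbs ensemble

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the late-time dynamics of the XX chain with non-reciprocal two-site losses directly from the Lindblad equation. No generalized Gibbs ensemble is assumed at positive times, and the loss rate κ need not be small compared with the exchange coupling J. For dilute initial states and any non-reciprocity angle φ, we prove that the density of up spins is**

$$n(t)=\frac{\sqrt\pi}{4\sqrt{\kappa t}\,\big[\log\kappa t+(b+o(1))\log\log\kappa t\big]}.$$

**The leading term had been predicted at weak dissipation from scaling ansätze. We obtain the coefficient b as an explicit function of (J/κ)cos φ. When this ratio is large, b tends to 4 + π/4 − 4 log 2, which corrects the values 1 and 2 implied by earlier formulas.**

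## 1 Introduction

Coupling neighbouring sites of a lattice to a common reservoir can make their interaction directional [1]. In a spin chain, such a reservoir also leaves one single-particle mode undamped, so that relaxation is slow. Tensor-network simulations found unusual, state-dependent decay exponents for the magnetization [2]. The problem is not a free-fermion one, because the jump operators carry Jordan–Wigner strings [3].

The analytical results obtained so far rely on the time-dependent generalized Gibbs ensemble (t-GGE) [4,5], which assumes weak dissipation and a state that stays Gaussian. Marché, Yoshida, Nardin, Katsura and Mazza derived the t-GGE equation of this model [6]. Daraban, Safavi-Naini, Schachenmayer and Maghrebi inserted a scaling ansatz into it and found a logarithmic correction to diffusive decay [7]. Ref. [6] then closed the equation for the magnetization with a Gaussian ansatz for the correlation profile.

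These works leave open whether the law holds for the master equation itself. The t-GGE has been tested at fixed κt as κ → 0 [8], which is a different limit from t → ∞ at fixed κ. For two-body losses of bosons, weak-loss kinetics has indeed been argued to be only a transient [9].

In this article we prove the law for the exact dynamics of dilute initial states, at every value of J/κ. We also compute the next term, including the contribution of the non-Gaussian correlations. The proof controls all fermionic cumulants at all times.

We use the renormalization scheme of Bricmont, Kupiainen and Lin for parabolic equations [10]. The use of determinant bounds to make fermionic expansions converge comes from constructive field theory [11]. Our norm is built on the mass norm of exterior algebra [12], and its shrinking weights come from abstract Cauchy–Kowalevski theory [13]. The main new ingredient is that, in this norm, the damping of Slater determinants bounds the jump term uniformly in the particle number.

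Sec. 2 defines the model and Sec. 3 states the result. Sec. 4 derives an exact equation for the cumulants, which is analysed in Sec. 5. Sec. 6 concludes, and five appendices contain the estimates and integrals. From now on ħ = κ = 1, so that J stands for J/κ.

## 2 Model and known results

### 2.1 The model

On the infinite chain we consider

$$\dot\rho=-i[H,\rho]+\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big),$$
$$H=-\frac J2\sum_j\big(S^+_{j+1}S^-_j+S^+_jS^-_{j+1}\big),\qquad L_j=S^-_j+e^{i\phi}S^-_{j+1}.\tag{1}$$

The infinite-volume evolution exists, and local observables obey the corresponding Heisenberg equation [14]. We write $n_j=S_j^+S_j^-$ and $n=\langle n_j\rangle$. We denote by $\varrho(k,t)$ the momentum distribution of the Jordan–Wigner fermions $c_j$. The undamped momentum is $\bar k=\pi-\phi$.

The initial state is the translation-invariant, U(1)-symmetric Gaussian state with

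$$\varrho(k,0)=\varepsilon\,\varrho_*(k),\qquad \varrho_*\ge0\ \text{real analytic},\qquad \varrho_*(\bar k)>0.\tag{2}$$

For $\varrho_*=1$ this is the product state in which each spin is up with probability ε.

### 2.2 Known results on the decay of the magnetization

The existing predictions have the form

$$n(t)=\frac{\sqrt\pi}{4\sqrt t\,\big[\log t+(b+o(1))\log\log t\big]},\qquad t\to\infty.\tag{3}$$

The leading term is due to Ref. [7]. The Lambert-function refinement of that work, in the form quoted in Ref. [6], gives $b=1$. The closed equation of Ref. [6],

$$\dot n=-n^3\Big(C-4\sqrt{2/\pi}\,\log n\Big)^2,$$

gives $b=2$. Both use the t-GGE together with an ansatz.

### 2.3 Free fermions

Set $\tilde c_j=e^{-i\bar kj}c_j$. As in Refs. [3,7], the string factors out of the jump operator:

$$L_j=e^{i\bar kj}(-1)^{\sum_{x\le j}n_x}\,\ell_j,\qquad \ell_j=\tilde c_j-\tilde c_{j+1}.\tag{4}$$

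We define $u_r=\langle\tilde c_0^\dagger\tilde c_r\rangle$, so that $\varrho(\bar k+q)=\sum_ru_re^{-iqr}$ and $n=u_0$. The occupation of the undamped mode is $g=\sum_ru_r$.

Without the string, each annihilator in a normal-ordered correlator would evolve by convolution with the kernel $U_\tau(x)$ whose symbol is

$$\hat U_\tau(q)=\exp\big[-\tau(1-\cos q)-iJ\tau(\cos(q-\phi)-\cos\phi)\big].\tag{5}$$

At small $q$ the exponent is $-ivq\tau-\frac12(1-i\alpha)q^2\tau+O(q^3\tau)$, with

$$v=J\sin\phi,\qquad \alpha=J\cos\phi .$$

The product $U_tU_t^*$ is the lattice heat kernel $p_t(r)=e^{-2t}I_r(2t)$.

## 3 Late-time decay of the magnetization

### 3.1 Statement of the result

**Theorem.** *Fix $J$, $\phi$ and $\varrho_*$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the solution of Eqs. (1) and (2) has the following properties.*

*(i) Eq. (3) holds with*

$$b=4+\frac\pi4-4\log2+\beta(\alpha).\tag{6}$$

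*The function β, given in Eq. (9), is even and bounded, and $\beta(\alpha)\to0$ as $|\alpha|\to\infty$.*

*(ii) Uniformly in $k$, as $t\to\infty$,*

$$\varrho(k,t)=\frac{\pi}{2\log t}\,e^{-2t[1+\cos(k+\phi)]}+O\Big(\frac{\log\log t}{\log^2t}\Big).\tag{7}$$

*(iii) If $\varrho_*=1$, then uniformly for all $t\ge0$,*

$$n(t)=\frac{e^{-2t}I_0(2t)}{\varepsilon^{-1}+\frac2\pi\log(1+t)}\,\big[1+O(\varepsilon)\big].\tag{8}$$

*The same statements hold for the t-GGE equation of Ref. [6], with β replaced by 0.*

To define β, let $0<s<1$, $z\in\mathbb R$ and $P_s(x)=e^{-x^2/4s}/\sqrt{4\pi s}$. On the real line, introduce the functions and integral kernels

$$\chi(x)=\operatorname{erf}\frac{x-z}{\sqrt{2(1+i\alpha)(1-s)}},\qquad f=\tfrac12\chi'',\qquad \mathcal E(x,y)=\chi(x)\overline{\chi(y)}-1,$$
$$V(x,y)=-2P_s(x-y)\,\mathbf 1_{xy<0},\qquad M(x,y)=\frac{V(x,y)}{8\sqrt\pi\,s^{3/2}}-|P_s'(x)P_s'(y)|.$$

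Then β is the absolutely convergent integral

$$\beta(\alpha)=-\frac{\pi^2}4\int_0^1\!ds\int\! dz\,\Big[\langle f,Vf\rangle\operatorname{tr}\mathcal EM+\langle f,Mf\rangle\operatorname{tr}\mathcal EV-2\operatorname{Re}\langle Vf,\mathcal EMf\rangle\Big].\tag{9}$$

### 3.2 Comparison with the previous literature

The leading term of Eq. (3) holds at every dissipation strength, even for $J=0$, where the t-GGE has no a priori justification. Non-Gaussian correlations can first enter at order $\log\log t$, and only through α. In particular, at maximal non-reciprocity, $\phi=\pm\pi/2$, the coefficient $b$ does not depend on $J$.

Within the t-GGE the exact coefficient is

$$b_\infty=4+\frac\pi4-4\log 2\approx2.0128 .$$

Neither earlier formula is therefore exact at this order. The closure of Ref. [6] misses $b_\infty$ by less than one percent, which is consistent with the accuracy reported there.

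## 4 Equation of motion for the cumulants

With Grassmann variables $\eta_x,\bar\eta_x$, define the formal series

$$Z=e^W=\sum_{N\ge0}\frac1{N!^2}\sum_{\mathbf x,\mathbf y}\langle\tilde c^\dagger_{x_1}\cdots\tilde c^\dagger_{x_N}\tilde c_{y_N}\cdots\tilde c_{y_1}\rangle\prod_{i=1}^N\eta_{y_i}\bar\eta_{x_i}.$$

The quadratic part of $W$ is $\sum u_{y-x}\eta_y\bar\eta_x$. Its higher parts vanish for Gaussian states.

Write $\eta(f)=\sum_xf(x)\eta_x$, and similarly $\bar\eta(f)$. A one-particle operator $A$ defines an algebra homomorphism $\Gamma(A)$ through $\eta(f)\mapsto\eta(Af)$ and $\bar\eta(f)\mapsto\bar\eta(\bar Af)$. We use three cases:

- the free evolution $\mathsf U_\tau=\Gamma(U_\tau)$, with generator $\mathcal D$;
- the restriction $\mathsf P_I=\Gamma(\mathbf 1_I)$ to an interval $I$;
- the sign flip $\mathsf S_j=\Gamma(s_j)$, where $s_j(x)=-1$ for $x\le j$ and $s_j(x)=1$ otherwise.

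Let $d_j=\partial_{\eta_j}-\partial_{\eta_{j+1}}$ and $\bar d_j=\partial_{\bar\eta_j}-\partial_{\bar\eta_{j+1}}$ be left derivatives.

Consider a normal-ordered monomial $O$ with equally many creators and annihilators. Eq. (4) gives $L_j^\dagger L_j=\ell_j^\dagger\ell_j$ and $L_j^\dagger OL_j=\pm\ell_j^\dagger O\ell_j$. The sign is negative when an odd number of factors of $O$ lie at sites $\le j$. The correlators $\langle\ell_j^\dagger O\ell_j\rangle$ are generated by $\bar d_jd_jZ$. Hence, exactly,

$$\partial_tZ=\mathcal DZ+\sum_j(\mathsf S_j-1)\,\bar d_jd_jZ.\tag{10}$$

Only finitely many $j$ contribute to each coefficient. Let $[F]$ denote the sum of all lattice translates of $F$. For translation-invariant states, substituting $Z=e^W$ gives

$$\partial_tW=\mathcal DW+[\mathcal N(W)],\qquad \mathcal N(W)=\big(e^{(\mathsf S_0-1)W}\,\mathsf S_0-1\big)\big(\bar d_0d_0W+\bar d_0W\,d_0W\big).\tag{11}$$

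Set $m=\langle\ell_0^\dagger\ell_0\rangle$ and $\nabla u_j=u_{j+1}-u_j$, and let Δ be the lattice Laplacian. For $r\ge0$, the quadratic part of Eq. (11) reads

$$\dot u_r=\Delta u_r-2mr\,u_r-2\sum_{j=0}^{r-1}\nabla u_j\nabla u_{r-1-j}-2\sum_{j=0}^{r-1}\langle\ell_j^\dagger\tilde c_0^\dagger\tilde c_r\ell_j\rangle_{\rm conn}.\tag{12}$$

If the connected term is dropped, a summation by parts turns Eq. (12) into the real-space t-GGE equation of Ref. [6]. Summing over all $r\in\mathbb Z$ gives

$$\dot g=-2mK-4n^2+\mathcal C,\qquad K=\sum_r|r|u_r.\tag{13}$$

The first two terms appear in Refs. [6,7]. The last one is the contribution of the quartic cumulant.

## 5 Renormalization of the cumulants

### 5.1 Norms

An *atom* is a product $\eta(f_1)\cdots\eta(f_p)\,\bar\eta(f_1')\cdots\bar\eta(f'_{p'})$ in which each of the two families is orthonormal in $\ell^2(\mathbb Z)$. Fix $h\ge1$ and give this atom the weight $h^{p+p'}$. We define $\|F\|$ as the infimum of $\sum|\text{coefficient}|\times\text{weight}$ over all expansions of $F$ in atoms.

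Fix a length $\Lambda\ge1$. Assign each monomial to the smallest interval $[-i\Lambda,i'\Lambda]$, with integers $i,i'\ge0$, that contains its sites. This splits $F$ as $\sum F_{ii'}$. Define

$$\|F\|_\mu=\sum_{i,i'}e^{\mu(i+i')}\|F_{ii'}\|,\qquad |W|_\Lambda=\Lambda\inf\{\|F\|_{\mu=1}:W=[F]\}.\tag{14}$$

The second norm defines a complex Banach space $\mathcal B_\Lambda$. Its elements are translation-invariant series without constant term, with equally many η and $\bar\eta$ in each monomial.

A quadratic atom supported on $|I|$ sites contributes at most 1 to each $u_r$ and at most $|I|$ to $\varrho(k)$. Therefore

$$|\varrho(k)|\le h^{-2}|W|_\Lambda,\qquad |u_r|\le h^{-2}|W|_\Lambda/\Lambda.\tag{15}$$

We regard $g=g(W)$ as a linear functional. We also write $G_t=\mathsf U_t[\eta_0\bar\eta_0]$ for the quadratic element with $u_r=p_t(r)$.

### 5.2 Evolution over one time window

Fix a ratio $\Theta\ge4$ and put $\Lambda'=\sqrt\Theta\,\Lambda$. The following two statements are proved in Apps. B and C.

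**Proposition 1.** *There are $C_\Theta,\delta_0,h_0>0$, depending only on $\Theta,J,\phi$, with the following property. For $h\ge h_0$, $|W_{\rm in}|_\Lambda<\delta_0$ and $0\le\tau\le\Theta\Lambda^2$, Eq. (11) has a solution $W(\tau)\in\mathcal B_{\Lambda'}$ that is analytic in $W_{\rm in}$ and satisfies*

$$|\mathsf U_\tau W_{\rm in}|_{\Lambda'}\le C_\Theta|W_{\rm in}|_\Lambda,\qquad |W(\tau)-\mathsf U_\tau W_{\rm in}|_{\Lambda'}\le C_\Theta h^{-2}|W_{\rm in}|_\Lambda.\tag{16}$$

*If $W_{\rm in}$ describes a physical state, $W(\tau)$ describes its evolution under Eq. (1).*

**Proposition 2.** *There is $C_0$, depending only on $J,\phi$, such that $|G_t|_{\sqrt{1+t}}\le C_0h^2$ and, for $\tau=(\Theta-1)\Lambda^2$,*

$$|\mathsf U_\tau W-g(W)G_\tau|_{\Lambda'}\le C_0\Theta^{-1/4}|W|_\Lambda.\tag{17}$$

### 5.3 Proof of the theorem

**The linearized map.** Let $\Lambda_l=\Theta^{l/2}$ and $T_l=\Theta^l-1$. Let $\mathcal R_l$ be the evolution from $T_l$ to $T_{l+1}$, which maps a ball of $\mathcal B_{\Lambda_l}$ into $\mathcal B_{\Lambda_{l+1}}$. Denote its derivative at zero by $\mathcal A_l$.

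For quadratic $W$, the term $\bar d_0d_0W$ is a constant and $\mathcal N$ has no linear part. Hence $\mathcal A_lG_{T_l}=G_{T_{l+1}}$. The projection $\Pi_lW=W-g(W)G_{T_l}$ has norm at most $1+C_0$. If $g(R)=0$, Eqs. (16) and (17) give

$$|\Pi_{l+1}\mathcal A_lR|\le(1+C_0)\big(C_0\Theta^{-1/4}+C_\Theta h^{-2}\big)|R|\le\tfrac14|R|.$$

The last inequality holds after choosing first Θ and then $h$ large. Both are now fixed. By Cauchy's estimates, all Taylor coefficients and remainders of $\mathcal R_l$ are bounded uniformly in $l$.

**An approximately invariant curve.** Put $\mathcal G_l(g)=gG_{T_l}+g^2\Phi_l+g^3\Psi_l$, where $g(\Phi_l)=g(\Psi_l)=0$ and $\Phi_0=\Psi_0=0$. Define $\Phi_{l+1},\Psi_{l+1}$ and numbers $A_l,B_l$ by matching powers in

$$\mathcal R_l(\mathcal G_l(g))=\mathcal G_{l+1}(g-A_lg^2-B_lg^3)+O(g^4).\tag{18}$$

At second order, $\Phi_{l+1}=\Pi_{l+1}\mathcal A_l\Phi_l+O(1)$, so $\Phi_l$ and $A_l$ are bounded. The same argument at third order bounds $\Psi_l$ and $B_l$.

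Write the true solution as $W(T_l)=\mathcal G_l(g_l)+E_l$, with $g_l=g(W(T_l))$. As long as $|g_l|,|E_l|\le\varepsilon_1$ for a small constant $\varepsilon_1$,

$$|E_{l+1}|\le\tfrac13|E_l|+C_1g_l^4,\qquad |g_{l+1}-g_l+A_lg_l^2+B_lg_l^3|\le C_1(g_l^4+|E_l|).\tag{19}$$

**The coefficients.** The numbers $A_l,B_l$ do not depend on the initial state, so we may compute them for $\varrho_*=1$. Then $W(0)=\varepsilon G_0$, and $E_l=O(\varepsilon^4)$ at fixed $l$. Expanding $g(t)=\varepsilon+\varepsilon^2g^{[2]}+\varepsilon^3g^{[3]}+\dots$ and comparing with Eq. (19), we find

$$A_l=-\big[g^{[2]}\big]_{T_l}^{T_{l+1}},\qquad A_l^2+B_l=\big[(g^{[2]})^2-g^{[3]}\big]_{T_l}^{T_{l+1}}.\tag{20}$$

Apps. D and E evaluate these expressions. With $A=\frac2\pi\log\Theta$ and $b$ as in Eq. (6), the result is

$$A_l=A+O(\Theta^{-l/2}),\qquad A_l^2+B_l\to\frac{4b}{\pi^2}\log\Theta.\tag{21}$$

**The flow.** Let $c>0$ be a small constant. Suppose that $0<g_{l_0}\le\varepsilon_1/2$ and $|E_{l_0}|\le cg_{l_0}$ for some $l_0$. We claim that, for all $l\ge l_0$,

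$$0<g_l\le\varepsilon_1,\qquad |E_l|\le c\,2^{l_0-l}g_l+3C_1g_l^4.\tag{22}$$

Indeed, if this holds up to step $l$, Eq. (19) gives $|g_{l+1}/g_l-1|\le0.05$ for small $c$ and $\varepsilon_1$. This propagates the second bound. Since $A>0$, it also gives

$$\log(g_{l+1}/g_l)\le\varepsilon_1|A_l-A|+C_1c\,2^{l_0-l}.$$

The sum over $l$ of the right-hand side is less than $\log2$, which propagates the first bound.

The state (2) satisfies the supposition. Its correlations decay exponentially, so $W(0)=\varepsilon W_*$ with $W_*\in\mathcal B_\Lambda$ for large Λ. By Eq. (17), $\mathsf U_{T_l}W_*-\varrho_*(\bar k)G_{T_l}$ tends to zero in the norm $|\cdot|_{\Lambda_l}$. By Proposition 1, $W(T_{l_0})=\varepsilon\mathsf U_{T_{l_0}}W_*+O(\varepsilon^2)$. It suffices to take $l_0$ large and then ε small.

Eqs. (19) and (22) now yield

$$\frac1{g_{l+1}}-\frac1{g_l}=A_l+(A_l^2+B_l)g_l+O\big(g_l^2+c\,2^{l_0-l}/g_l\big).\tag{23}$$

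The last error is exponentially small in $l$, because $g_l\ge0.95^{\,l-l_0}g_{l_0}$. Summing gives first $g_l=O(1/l)$, then $1/g_l=Al+O(\log l)$, and finally

$$\frac\pi{2g_l}=l\log\Theta+(b+o(1))\log l.$$

For $T_l\le t\le T_{l+1}$, Proposition 1 gives $W(t)=g_lG_t+O(g_l^2+|E_l|)$. Moreover $\log t=l\log\Theta+O(1)$ and $p_t(0)=(4\pi t)^{-1/2}[1+O(1/t)]$. Eq. (15) then proves Eqs. (3) and (7). The stated properties of β are proved in App. E.

For $\varrho_*=1$ we can take $l_0=0$ and $c=0$. Eq. (23) then gives

$$1/g_l=1/\varepsilon+Al+O\big(1+\log(1+\varepsilon l)\big).$$

The relative error is $O(\varepsilon)$ uniformly in $l$, which proves Eq. (8).

Finally, the t-GGE equation is Eq. (11) with $\mathcal N$ replaced by its quadratic part. This projection increases none of our norms, so the proof applies with $\mathcal C=0$. ∎

## 6 Conclusion and perspectives

For dilute initial states, the logarithmically corrected decay is a property of the Lindblad equation itself, at any ratio $J/\kappa$. Its first subleading coefficient is independent of the initial state and is given by Eq. (6).

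Two questions remain open. First, $\varepsilon_0$ is small and may depend on $J/\kappa$, so the pure initial states simulated in Refs. [2,6] are not covered. The proof would apply to the fully polarized state if it were shown to reach the region (22) at some finite time. Second, we have not evaluated the integral (9) at finite α. Its value at $\alpha=0$ decides whether the t-GGE gives the correct $\log\log t$ term at maximal non-reciprocity.

## A Details on the norm and on the free evolution

We use four properties of $\|\cdot\|$.

**(N1)** *One has $\|FF'\|\le\|F\|\|F'\|$. If $A$ is a contraction, so is $\Gamma(A)$. Every coefficient of $F$ is bounded by $\|F\|$.*

By Gram–Schmidt, a product of linear forms is an atom times a number bounded by the product of their lengths. The coefficients of an atom are products of minors of modulus at most one.

**(N2)** *The derivative $\sum_xf(x)\partial_{\eta_x}$ has norm at most $\|f\|_2/h$, and likewise for $\bar\eta$.*

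Rotate the orthonormal family of an atom so that the derivative acts on only one of its vectors.

**(N3)** *For contractions $A,A'$, one has $\|(\Gamma(A)-\Gamma(A'))F\|\le2\|A-A'\|_{\rm tr}\|F\|$.*

Choose the $f_i$ of an atom to be singular vectors of $A-A'$ restricted to their span. Replacing $A$ by $A'$ one factor at a time costs $\sum_i\|(A-A')f_i\|_2\le\|A-A'\|_{\rm tr}$. The barred factors cost the same.

**(N4)** *The following bounds hold, the first also with $\bar d_j$ in place of $d_j$:*

$$\int_0^\infty\!\sum_j\|d_j\mathsf U_\tau F\|^2d\tau\le\frac{\|F\|^2}{h^2},\qquad \int_0^\infty\!\sum_j\|\bar d_jd_j\mathsf U_\tau F\|\,d\tau\le\frac{\|F\|}{h^2}.$$

Identify $\eta(f_1)\cdots\eta(f_p)$ with a Slater determinant ψ in Fock space, on which $d_j$ acts as $\ell_j$. Both $\psi_\tau=\mathsf U_\tau\psi$ and $\ell_j\psi_\tau$ are multiples of Slater determinants. Eq. (5) gives

$$\frac d{d\tau}\|\psi_\tau\|_{\rm Fock}^2=-\sum_j\|\ell_j\psi_\tau\|_{\rm Fock}^2.$$

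The time integral of the sum is therefore at most 1, for every $p$. The Cauchy–Schwarz and Minkowski inequalities give the claims.

It follows from (N1) that $\|\cdot\|_\mu$ is submultiplicative and invariant under $\mathsf S_0$. Each $F_{ii'}$ is an alternating sum of at most four restrictions of $F$. Hence, if $F$ is supported on an interval containing 0 with at most $D\Lambda$ sites,

$$\|F\|_\mu\le Ce^{\mu D}\|F\|,\qquad \tfrac12\le\mu\le1.\tag{A1}$$

We turn to the free kernel. Let $\lambda=\sqrt{1+\tau}$ and fix $\gamma>0$. Shift the contour in the Fourier integral of Eq. (5) by $\pm i\gamma/\lambda$. On the shifted contour, $|e^{ivq\tau}\hat U_\tau(q)|\le Ce^{-\tau(\operatorname{Re}q)^2/C}$. Thus

$$|\nabla^iU_\tau(x)|\le C_\gamma\lambda^{-1-i}e^{-\gamma|x-v\tau|/\lambda},\qquad i=0,1,2.\tag{A2}$$

Let $I_\tau(R)$ be the interval $I$ shifted by $v\tau$ and enlarged by $R$ on each side. If $F$ is supported in $I$, then

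$$\|(1-\mathsf P_{I_\tau(R)})\mathsf U_\tau F\|\le C_\gamma e^{-\gamma R/\lambda}\|F\|.\tag{A3}$$

By (N3), it suffices to bound the trace norm of the block of $U_\tau$ that maps $I$ outside $I_\tau(R)$. Its right-hand part has $x\ge x_0$ and $y\le y_0$, with $x_0-y_0-v\tau\ge R$. There,

$$U_\tau(x-y)=\sum_{i,i'\ge0}\nabla^2U_\tau(x_0-y_0+i+i')\,\mathbf 1_{x\le x_0+i}\mathbf 1_{y\ge y_0-i'}.$$

The rank-one factors have trace norm $\sqrt{(i+1)(i'+1)}$. By Eq. (A2), the sum of the trace norms is at most $C_\gamma e^{-\gamma R/\lambda}$. The left-hand part is treated in the same way.

## B Proof of Proposition 1

In this appendix, constants depend on $\Theta,J,\phi$, but not on Λ or $h$. We set $\sigma=\tau/\Lambda^2\in[0,\Theta]$ and take $\frac12\le\mu\le1$.

### B.1 Linear estimates

Let $F$ be even and supported on an interval $I$ with at most $D\Lambda$ sites, where $D\ge1$. Put $\mathcal F=e^{\mu D}\Lambda\|F\|$. We claim that there is a function $\xi(\sigma)$ with $\int\xi^2d\sigma\le C$ such that, with $\zeta^2=\xi^2+D$,

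$$\begin{aligned}
\Lambda^{3/2}\big(\|d_0[\mathsf U_\tau F]\|_\mu+\|\bar d_0[\mathsf U_\tau F]\|_\mu\big)&\le Ch^{-1}\sqrt D\,\zeta\,\mathcal F,\\
\Lambda^3\|\bar d_0d_0[\mathsf U_\tau F]\|_\mu&\le Ch^{-2}\zeta^2\mathcal F,\\
\|(\mathsf S_0-1)[\mathsf U_\tau F]\|_\mu&\le CD\,\mathcal F.
\end{aligned}\tag{B1}$$

Moreover, a suitable translate of $\mathsf U_\tau F$ has $\|\cdot\|_\mu\le Ce^{\mu D}\|F\|$.

Choose $\gamma=1+3\sqrt{1+\Theta}$, so that $e^{-\gamma r\Lambda/\lambda}\le e^{-3r}e^{-\Lambda/\lambda}$ for $r\ge1$. Write $I_r=I_\tau(r\Lambda)$, and split $\mathsf U_\tau F$ with the projections $\mathsf P_{I_1}$ and $\mathsf P_{I_{r+1}}-\mathsf P_{I_r}$. The bound on the translate follows from Eqs. (A1) and (A3). So does the third line of Eq. (B1): $\mathsf S_0-1$ annihilates every translate of an even piece that does not straddle the bond $(0,1)$.

For the first line, note that $d_0[\mathsf U_\tau F]$ is the sum over $j$ of $d_j\mathsf U_\tau F$ translated by $-j$. Split each term in the same way, starting from the first $I_r$ that contains $j$.

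- The main pieces are $\mathsf P_{I_1}d_j\mathsf U_\tau F$ with $j\in I_1$. Their total weighted norm is at most $Ce^{\mu D}\sqrt{D\Lambda}\,(\sum_j\|d_j\mathsf U_\tau F\|^2)^{1/2}$. By (N4), this gives the term in ξ.
- Every other piece is supported in some $I_{r+1}\ni j$, with $r\ge1$. Commute $d_j$ through $\mathsf U_\tau$ and use (N2) and Eqs. (A2) and (A3). The norm of the piece is then at most $Ch^{-1}\lambda^{-3/2}e^{-\Lambda/\lambda}e^{-3r}\|F\|$.

There are at most $C(D+r)\Lambda$ pieces of the second kind for each $r$, with weight at most $Ce^{\mu D+2r}$. Since $\lambda^{-3/2}e^{-\Lambda/\lambda}\le C\Lambda^{-3/2}$, they total at most $Ch^{-1}De^{\mu D}\Lambda^{-1/2}\|F\|$. This proves the first line.

The second line follows in the same way. The main pieces are bounded by the second inequality in (N4), and the others carry $h^{-2}\lambda^{-3}$ in place of $h^{-1}\lambda^{-3/2}$.

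### B.2 Convergence of the expansion

Choose $F_{\rm in}$ with $W_{\rm in}=[F_{\rm in}]$ and $\Lambda\|F_{\rm in}\|_{\mu=1}\le\delta:=2|W_{\rm in}|_\Lambda$. Define

$$W^{(0)}=\mathsf U_\tau W_{\rm in},\qquad W^{(p)}(\tau)=\int_0^\tau[\mathsf U_{\tau-s}\mathcal N^{(p)}(s)]\,ds,$$

where $\mathcal N^{(p)}$ is the coefficient of $z^{p-1}$ in $\mathcal N(\sum_iz^iW^{(i)})$. With all sums running up to a fixed order $p_{\max}$, set

$$x=\Lambda^{3/2}\sum_p\big(\|d_0W^{(p)}\|_\mu+\|\bar d_0W^{(p)}\|_\mu\big),\qquad y=\Lambda^3\sum_p\|\bar d_0d_0W^{(p)}\|_\mu,$$
$$w=\sum_p\|(\mathsf S_0-1)W^{(p)}\|_\mu,\qquad Q=e^w(y+x^2).$$

At fixed Λ, each operation loses at most a power of $D$. These quantities are therefore finite and continuous in $(\sigma,\mu)$ for $\mu<1$. Submultiplicativity gives $\Lambda^3\sum_p\|\mathcal N^{(p)}\|_\mu\le2Q$.

Let $\mu(\sigma)$ solve

$$\mu(0)=\tfrac78,\qquad -\mu'=\omega:=\frac1{8\Theta}+h^2Q.$$

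A solution exists by Peano's theorem as long as $\mu\ge\frac12$. On any such time interval, put $\mathcal M=\delta+2\int Q\,d\sigma$.

Apply Eq. (B1), with $D=1+i+i'$, to each component $(i,i')$ of $F_{\rm in}$ and of the sources. Consider a component created at time $\sigma'$. At a later time σ, its weight has been reduced by the factor $\vartheta=e^{-D[\mu(\sigma')-\mu(\sigma)]}$. Because $\omega\ge1/(8\Theta)$,

$$\int\omega D\vartheta\,d\sigma\le1,\qquad \int\zeta^2\vartheta\,d\sigma\le C,\qquad \int\sqrt{\omega D}\,\zeta\vartheta\,d\sigma\le C.$$

The third bound follows from the first two by Cauchy–Schwarz. Summing over components and creation times gives

$$\int y\,d\sigma\le Ch^{-2}\mathcal M,\qquad \int\sqrt\omega\,x\,d\sigma\le Ch^{-1}\mathcal M,\qquad \int\omega w\,d\sigma\le C\mathcal M.$$

Now use $e^w(1-w)\le1$ and $h^2x^2\le h^2Q\le\omega$. They imply

$$Q\le y+x^2+wQ\le y+h^{-1}\sqrt\omega\,x+h^{-2}\omega w,$$

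and hence $\int Q\,d\sigma\le C_2h^{-2}\mathcal M$.

If $h^2\ge4C_2$, we obtain $\mathcal M\le2\delta$. If also $\delta\le1/(16C_2)$, then $\int\omega\,d\sigma\le\frac14$. Thus $\mu\ge\frac58$, and the solution extends to the whole window.

These bounds do not depend on $p_{\max}$. At $\mu=\frac12$, the series for the source therefore converges absolutely in $L^1(d\sigma)$, and $\sum_pW^{(p)}$ solves Eq. (11). Since $\Lambda'\ge2\Lambda$, Eq. (A1) shows that the weight $\frac12$ at scale Λ controls the weight 1 at scale $\Lambda'$. This proves Eq. (16). The partial sums are analytic and uniformly bounded on the ball, so their limit is analytic.

### B.3 Identification with the physical state

The series $e^{W(\tau)}$ solves Eq. (10). We have $\|\mathsf P_IW\|\le C'|I|$, where $C'$ may depend on Λ. Its coefficients supported in an interval $I$ are therefore bounded by $e^{C'|I|}$. Physical correlators obey the same bound.

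In Eq. (10), the derivative of such a coefficient involves at most $C|I|$ coefficients, each supported on at most $|I|+1$ consecutive sites. Iterating $p$ times bounds the difference of two solutions with equal data by

$$2\,\frac{(C\tau)^p}{p!}\,|I|(|I|+1)\cdots(|I|+p-1)\,e^{C'(|I|+p)}.$$

This tends to zero as $p\to\infty$ if $Ce^{C'}\tau<1$, whatever the value of $|I|$. Repeating the argument covers the window. The same iteration gives uniqueness of bounded solutions of the t-GGE equation. ∎

## C Proof of Proposition 2

Here constants do not depend on Θ, Λ or $h$. Eq. (A2) shows that $\mathsf U_\tau(\eta_0\bar\eta_0)$ has norm at most $Ch^2/\lambda$, with tails decaying as $e^{-\gamma R/\lambda}$. Together with Eq. (A1), this gives the bound on $G_t$.

For $\tau=(\Theta-1)\Lambda^2$ we have $\frac34\Lambda'^2\le\lambda^2\le\Lambda'^2$. Write $W$ as a sum of terms $[F]$, with $F$ supported on an interval $I\ni0$ of at most $D\Lambda$ sites. Put

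$$\nu=|I|/\lambda,\qquad F'=\mathsf U_\tau F-g([F])\,\mathsf U_\tau(\eta_0\bar\eta_0).$$

For a unit vector $f$ supported in $I$, Eq. (A2) gives

$$\|U_\tau f\|_2\le C\nu^{1/2},\qquad \Big\|U_\tau f-\Big(\sum_xf(x)\Big)U_\tau(\cdot)\Big\|_2\le C\nu^{3/2}.$$

For an atom with at least four factors, use the first bound on four of them. For a quadratic atom, use each bound once. In both cases $\|F'\|\le C\nu^2\|F\|$.

With $\gamma=12$, the tail of $F'$ outside $I_\tau(r\Lambda')$ is at most $C(1+\nu)e^{-12r}\|F\|$. Interpolating between the two estimates bounds the $r$-th shell by $C\nu^{3/2}(1+\nu)e^{-3r}\|F\|$. Its weight at scale $\Lambda'$ is at most $Ce^{D/2+2r}$. Since $\nu\le CD/\sqrt\Theta$,

$$\big|[F']\big|_{\Lambda'}\le C\Lambda'\nu^{3/2}(1+\nu)e^{D/2}\|F\|\le C\Theta^{-1/4}e^D\Lambda\|F\|.$$

Summing over the components $F_{ii'}$ proves Eq. (17). ∎

## D Derivation of Eq. (21): the Gaussian part

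Take $\varrho_*=1$. For $p\ge2$, the term of order $\varepsilon^p$ in $W$ contains at most $p-1$ pairs $\eta\bar\eta$. This follows by induction from Eq. (11), because $\mathcal N$ removes one pair. In particular, $\mathcal C=\varepsilon^3\mathcal C^{[3]}+O(\varepsilon^4)$.

Put $a=1/(2\sqrt\pi)$. At first order $u=\varepsilon p_t$. The corresponding values of $n,m,K$, divided by ε, satisfy $m_1=-\dot n_1$ and $\dot K_1=2n_1$. Bessel asymptotics give

$$n_1=at^{-1/2}+O(t^{-3/2}),\qquad m_1=\tfrac a2t^{-3/2}+O(t^{-5/2}),\qquad K_1=4a\sqrt t+O(1).$$

By Eq. (13),

$$\dot g^{[2]}=-2m_1K_1-4n_1^2=-8a^2/t+O(t^{-3/2}).$$

Since $8a^2=2/\pi$, this proves the first part of Eq. (21).

Write the second-order term of $u$ as $g^{[2]}p_t+\varphi$. Eq. (12) gives

$$\dot\varphi=\Delta\varphi+\Sigma-\dot g^{[2]}p_t,\qquad \Sigma_r=-2m_1|r|p_t(r)-2\sum_{j=0}^{|r|-1}\nabla p_t(j)\nabla p_t(|r|-1-j).$$

Here $\sum_r\Sigma_r=\dot g^{[2]}$ and $|\Sigma_r|\le C(1+t)^{-3/2}e^{-|r|/\sqrt{1+t}}$. Thus

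$$\varphi_0(t)=\int_0^tds\sum_r\Sigma_r(s)\,[p_{t-s}(r)-p_t(0)].$$

The integrand is $O(t^{-3/2})$ uniformly in $s$. For $s<t/2$ this follows from $|p_{t-s}(r)-p_t(0)|\le C(r^2+s)t^{-3/2}$, and for $s\ge t/2$ from the bound on Σ.

We rescale $s\to st$ and use the local limit theorem and dominated convergence. The remaining Gaussian integrals follow from

$$\int_0^\infty\!\!\int_0^\infty XY\,e^{-X^2-Y^2-2sXY}\,dX\,dY=\frac{\sqrt{1-s^2}-s\arccos s}{4(1-s^2)^{3/2}}.$$

We find $\sqrt t\,\varphi_0\to\varphi_*$, where

$$\varphi_*=-4a^3\int_0^1\frac{ds}s\Big[\sqrt{1-s}+\frac{\sqrt{1-s}}{1+s}-\frac{s\arccos s}{(1+s)^{3/2}}-2\Big].$$

With $\Omega=2\sqrt2\log(1+\sqrt2)$, we have

$$\int_0^1\frac{\sqrt{1-s}-1}s\,ds=2\log2-2,\qquad \int_0^1\frac{\sqrt{1-s}}{1+s}\,ds=\Omega-2,\qquad \int_0^1\frac{\arccos s\,ds}{(1+s)^{3/2}}=\pi-\Omega.$$

Therefore

$$\varphi_*=4a^3(\pi+2-4\log2).\tag{D1}$$

Let $m_\varphi$ and $K_\varphi$ be the quantities $m$ and $K$ evaluated on φ. Using $\Sigma_0=0$ and $\sum_r|r|\Sigma_r=-4tm_1-4n_1$, we obtain

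$$m_\varphi=-\dot\varphi_0-\dot g^{[2]}n_1,\qquad \dot K_\varphi=2\varphi_0-4tm_1-4n_1-\dot g^{[2]}K_1.$$

The second relation gives $K_\varphi/\sqrt t\to4\varphi_*-12a+64a^3$. At third order, Eq. (13) becomes

$$\begin{aligned}
\frac d{dt}\big[(g^{[2]})^2-g^{[3]}\big]&=2m_1K_\varphi+2m_\varphi K_1+8n_1\varphi_0-\mathcal C^{[3]}\\
&=2m_1K_\varphi+12n_1\varphi_0-2\dot g^{[2]}n_1K_1-2\frac d{dt}(\varphi_0K_1)-\mathcal C^{[3]}.
\end{aligned}$$

Since $\varphi_0K_1$ converges, the total derivative does not contribute to the limit of Eq. (20). The first three terms, multiplied by $t$, tend to

$$16a\varphi_*-12a^2+128a^4=\frac4{\pi^2}\Big(4+\frac\pi4-4\log2\Big).$$

To complete the proof of Eq. (21), it remains to show that $t\,\mathcal C^{[3]}\to-4\beta/\pi^2$.

## E Derivation of Eq. (9): the non-Gaussian part

We identify a quadratic element $\sum A(y,x)\eta_y\bar\eta_x$ with its kernel $A$. We also view $\ell_j$ as the vector $\delta_j-\delta_{j+1}$.

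At order $\varepsilon^3$, the quartic part of $\mathcal N$ at time $s$ is the Grassmann product of the two quadratic elements

$$V=s_0p_ss_0-p_s,\qquad M=\tfrac12m_1(s)V-|s_0p_s\ell_0\rangle\langle s_0p_s\ell_0|.$$

For Hermitian kernels $A$ and $B$, applying $\bar d_jd_j$ to their Grassmann product gives

$$\langle\ell_j,A\ell_j\rangle B+\langle\ell_j,B\ell_j\rangle A-|A\ell_j\rangle\langle B\ell_j|-|B\ell_j\rangle\langle A\ell_j|.$$

Applying $\mathsf S_j-1$ to a kernel and summing all its entries amounts to taking its trace against $|s_j\rangle\langle s_j|-|1\rangle\langle1|$. Put $\tau=t-s$ and

$$f_j=U_\tau^*\ell_j,\qquad \chi_j=U_\tau^*s_j,\qquad \mathcal E_j=|\chi_j\rangle\langle\chi_j|-|1\rangle\langle1|.$$

Duhamel's formula then gives

$$\mathcal C^{[3]}=\int_0^tds\sum_j\Big[\langle f_j,Vf_j\rangle\operatorname{tr}\mathcal E_jM+\langle f_j,Mf_j\rangle\operatorname{tr}\mathcal E_jV-2\operatorname{Re}\langle Vf_j,\mathcal E_jMf_j\rangle\Big].\tag{E1}$$

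**The long-time limit.** In this appendix, $\|\cdot\|_1$ denotes the sum of the moduli of all entries. Heat-kernel bounds give

$$\|V\|_1\le C(1+s)^{1/2},\qquad \|\nabla_yV\|_1\le C,\qquad \|\nabla_x\nabla_yV\|_1\le C(1+s)^{-1/2}.$$

The same bounds hold for $M$ with an extra factor $(1+s)^{-3/2}$. The entries of $\mathcal E_j$ are bounded, by Eq. (A2).

For any kernel $A$, summation by parts and the Cauchy–Schwarz and Minkowski inequalities give

$$\sum_j|\langle f_j,Af_j\rangle|\le\min\big(\|A\|_1\|\nabla U_\tau\|_2^2,\ \|\nabla_x\nabla_yA\|_1\|U_\tau\|_2^2\big),$$
$$\Big(\sum_j\|Af_j\|_1^2\Big)^{1/2}\le\min\big(\|A\|_1\|\nabla U_\tau\|_2,\ \|\nabla_yA\|_1\|U_\tau\|_2\big).$$

We have $\|U_\tau\|_2^2\le C\lambda^{-1}$ and $\|\nabla U_\tau\|_2^2\le C\lambda^{-3}$. Using the first alternatives for $s<t/2$ and the second ones otherwise, the sum in Eq. (E1) is bounded absolutely by $Ct^{-1}[s(t-s)]^{-1/2}$.

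Now fix $s/t$, write $j=v\tau+z\sqrt t$, and rescale all other positions by $\sqrt t$. By the expansion of Eq. (5), the rescaled $V,M,\chi_j,f_j$ converge to the objects of Sec. 3.1, up to an irrelevant sign of $f$. Eq. (A2) dominates the spatial sums, and the bound just obtained dominates the time integral. Hence $t\,\mathcal C^{[3]}\to-4\beta(\alpha)/\pi^2$.

**Properties of β.** Complex conjugation shows that β is even. The estimates above also hold in the continuum, with derivatives understood as measures. There they are uniform in α, for two reasons: the $L^2$ norms of the free kernel and of its derivative do not depend on α, and erf is bounded in the sectors $|\arg(\pm\zeta)|\le\pi/4$. Thus β is bounded.

For $|\alpha|\to\infty$, dominated convergence lets us fix $s$. The same estimates let us truncate $V$ and $M$ to a bounded square, with an error that is uniformly small in α. For $x,y$ in this square there are two regions.

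- If $|z|\le|\alpha|^{3/4}$, then $|f(x)|\le C|x-z|\,|\alpha|^{-3/2}$. This region contributes $O(|\alpha|^{-3/4})$.
- If $|z|>|\alpha|^{3/4}$, then $\chi=-\operatorname{sgn}z+O(|\alpha|^{-1/4})$, so $\mathcal E=O(|\alpha|^{-1/4})$. Meanwhile $\int|f(x)|^2dz$ stays bounded.

Both contributions vanish, so $\beta(\alpha)\to0$. ∎
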